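\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{remark}[assumption]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\tn}{\widetilde\nabla}
\DeclareMathOperator{\dv}{div}

\title[Principal eigenvalue with large drift]{Principal eigenvalue for elliptic operators with large drift: a unified formula in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

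\begin{abstract}
We determine the large drift limit of the principal Neumann eigenvalue, in any dimension, for drifts whose attractors are normally attracting manifolds or laminations with a smooth invariant measure. The flow on an attractor may be integrable, chaotic or mixed, and need not be ergodic. Each attractor contributes the principal eigenvalue of an explicit, generally non-symmetric, form on its $H^1$ first integrals, and the limit is the least of these numbers. The known formulas for gradient fields, for divergence-free fields on closed manifolds, for limit cycles and for hyperbolic attractors are special cases. When there is a single attractor, we also identify the zero-noise limit of the stationary density.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^d$ be a smooth bounded domain with outward unit normal $\mathbf n$, let $b$ be a smooth vector field on $\bar\Omega$, and let $c\in C(\bar\Omega)$. We study the problem
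\begin{equation}\label{P}
-\Delta\varphi-Ab\cdot\nabla\varphi+c(x)\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad
\nabla\varphi\cdot\mathbf n=0\ \text{ on }\partial\Omega .
\end{equation}
Exactly one eigenvalue $\lambda(A)$ has a positive eigenfunction. Its sign decides linear stability in reaction-diffusion-advection models, so its limit as $A\to\infty$ describes the effect of a strong flow on persistence.

Two classical answers have very different shapes. If $b$ is divergence-free and tangent to $\partial\Omega$, Berestycki, Hamel and Nadirashvili \cite{BHN} proved that
\begin{equation}\label{BHN}
\lim_{A\to\infty}\lambda(A)=\inf\Big\{\int(|\nabla u|^2+cu^2):\ u\in H^1,\ b\cdot\nabla u=0,\ \int u^2=1\Big\}.
\end{equation}
If $b=\nabla m$ and the critical points of $m$ are non-degenerate, Chen and Lou \cite{CL} proved that
\begin{equation}\label{CL}
\lim_{A\to\infty}\lambda(A)=\min\{c(x):\ x\text{ is a local maximum point of }m\}.
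\end{equation}
See \cite{XZ} for \eqref{CL} on closed manifolds and \cite{PZ} for degenerate potentials on an interval. Some hypothesis on $b$ is necessary, since the limit can fail to exist \cite{BXZZ}.

Liu, Lou and Zhou \cite{LLZ} asked how \eqref{BHN} and \eqref{CL} fit together. They treated planar fields through the Poincar\'e--Bendixson theory, with a separate construction for each kind of limit set. For a stable family of closed orbits they state the Rayleigh quotient \eqref{BHN} over that family. The following example shows that a general formula has to be different.

\smallskip
{\it Example}. Let $\Omega=\{|x|<3/2\}\subset\R^2$ and
$$b(x)=(2+x_1)(-x_2,x_1)-\theta(|x|)x,\qquad c(x)=-(2+x_1)x_1\chi(|x|).$$
Here $\theta$ is smooth, zero on $[0,1]$ and positive on $(1,\infty)$, and $0\le\chi\in C_c^\infty(0,1)$ is not identically zero. The closed unit disc is a stable family of closed orbits.

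\begin{proposition}\label{example}
In this example $\lambda(A)\to0$, while the infimum in \eqref{BHN} over the unit disc is negative. Hence Theorem {\rm 2.1(iv)} in the arXiv version of \cite{LLZ} fails without a further assumption, such as incompressibility.
\end{proposition}

The proof is in the appendix. The reason is that averages must be taken with respect to an invariant measure of
\begin{equation}\label{ODE}
\dot x=b(x).
\end{equation}
On an attractor of positive codimension there are two more effects. Fluctuations of size $A^{-1/2}$ across the attractor enhance the diffusion along it, and they create a drift of order one.

Our aim is a single formula that accounts for all of this in any dimension. The flow concentrates the problem on its attractors, as in \eqref{CL}, and then averages it on each attractor, as in \eqref{BHN}. We make no assumption on the first integrals, which in general are only Sobolev functions.

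Three lines of earlier work are closest. For a manifold of \emph{equilibria}, the limiting diffusion was found by Katzenberger \cite{Ka} and by Funaki and Nagai \cite{FN}. For a fast drift that \emph{preserves a density on the whole space}, the averaging theory of \cite{FW} was developed by Dirichlet forms in \cite{BvR,BR,FS}. For \emph{hyperbolic} flows, Kifer \cite{Ki} identified the limit with a topological pressure when $c$ is replaced by $Ac$. In our setting the flow moves along the attractor, has no invariant density near it, and need not be hyperbolic. The proof rests on an approximately invariant measure whose error is bounded by the energy. We also use two-scale convergence \cite{Al} and a finite-time form of the absolute continuity of stable holonomies \cite{BP}.

Section \ref{S2} contains the hypotheses and results. Sections \ref{S3}, \ref{S4} and \ref{S5} treat uniquely ergodic attractors, laminated attractors and unstable components, and the main theorem is proved at the end of Section \ref{S5}. Section \ref{S6} discusses what is left open. The examples and corollaries are verified in the appendix.

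\section{\bf Preliminaries and main results}\label{S2}

As in \cite{LLZ}, we assume
\begin{equation}\label{inward}
b\cdot\mathbf n<0\quad\text{on }\partial\Omega .
\end{equation}
Extend $b$ to $\R^d$ with compact support, and let $\Phi^t$ be the flow of \eqref{ODE}. A \emph{component} is a connected component of the chain recurrent set in $\bar\Omega$. It is an \emph{attractor} if it equals $\bigcap_{t>0}\Phi^t(U)$ for arbitrarily small \emph{trapping} neighborhoods $U$, that is, open sets with $\Phi^t(\bar U)\subset U$ for $t>0$.

A compact set $K\subset\R^d$ is a \emph{lamination} of dimension $k\ge1$ if it is covered by finitely many charts $y(s,\tau)$, where $s$ ranges over a ball in $\R^k$ and $\tau$ over a totally bounded metric space. The \emph{plaques} $y(\cdot,\tau)$ are smooth embedded discs whose derivatives are uniformly continuous in $(s,\tau)$, and they fit together into leaves. A closed connected submanifold is a lamination with one leaf. We write $F_y$ for the tangent space of the leaf at $y$, and $\Pi(y)$, $Q(y)$ for the orthogonal projections onto $F_y$, $F_y^\perp$. The gradient along the leaves is $\nabla_K$.

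\begin{definition}\label{deflam}
An attractor $K$ is a \emph{laminated attractor} if it is a lamination, $b$ is tangent to the leaves, and the following two conditions hold.
\begin{itemize}
\item[(1)] \emph{Normal attraction.} With $R_t(y):=Q(\Phi^ty)D\Phi^t(y)$, there are $C,\kappa>0$ such that
\begin{equation}\label{dom}
\|R_t(y)\|\big(1+\|(D\Phi^t|_{F_y})^{-1}\|\big)\le Ce^{-\kappa t},\qquad y\in K,\ t\ge0 .
\end{equation}
\item[(2)] \emph{Smooth invariant measure.} There is an invariant probability measure $\mu$ with support $K$ which in each chart equals $\rho(s,\tau)\dd\mathrm{vol}_\tau(s)\,\nu(\mathrm d\tau)$. Here $\mathrm{vol}_\tau$ is the volume on the plaque, and $\log\rho$ and $\nabla_K\log\rho$ are bounded and continuous.
\end{itemize}
\end{definition}

\begin{assumption}\label{H}
There are finitely many components $K_1,\dots,K_N$, and each is of one of the following types:
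\begin{itemize}
\item[(i)] an attractor with a unique invariant probability measure $\mu$;
\item[(ii)] a laminated attractor;
\item[(iii)] an \emph{unstable component}: there is a continuous invariant splitting $\R^d=E\oplus F$ over it, with $F\ne0$ and $\|(D\Phi^t|_F)^{-1}\|(1+\|D\Phi^t|_E\|)\le Ce^{-\kappa t}$, and the component contains no entire leaf of the strong unstable lamination tangent to $F$.
\end{itemize}
\end{assumption}

\begin{remark}\label{examples}
Type (i) includes sinks, stable limit cycles and the stable figure-eight orbits of \cite{LLZ}. Type (iii) includes all non-attracting hyperbolic basic sets \cite{BoR}, and all normally hyperbolic manifolds with an unstable direction \cite{HPS}. Type (ii) includes:
\begin{itemize}
\item[(a)] every smooth normally attracting manifold on which the flow preserves a smooth volume. An example is a compact regular energy surface $\{H=h\}$ of an \emph{arbitrary} Hamiltonian, for $b=J\nabla H-\kappa(H-h)\nabla H$ with $J$ the symplectic matrix and $\kappa$ large;
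\item[(b)] every hyperbolic attractor other than a point, with its weak unstable leaves and its SRB measure \cite{BoR,LMM};
\item[(c)] skew products in which a hyperbolic attractor drives an arbitrary volume-preserving motion on a closed manifold, provided the contraction rates dominate as in \eqref{dom}.
\end{itemize}
\end{remark}

We now define the limit problem on a laminated attractor $K$. Let $H^1(K)$ consist of the functions $u\in L^2(\mu)$ with weak gradient $\nabla_Ku\in L^2(\mu)$, and set
$$\I:=\{u\in H^1(K):\ b\cdot\nabla_Ku=0\}.$$
Equivalently, $u\circ\Phi^t=u$ a.e. for each $t$. By \eqref{dom} there is an invariant splitting $\R^d=E\oplus F$ with $E$ contracted (Lemma \ref{geom}). Let $P$ be the projection onto $F$ along $E$, and put $\tn u:=P^\T\nabla_Ku$. Define the transverse covariance and the shear by
\begin{equation}\label{Sigma}
\Sigma(y):=2\int_0^\infty R_t(\Phi^{-t}y)R_t(\Phi^{-t}y)^\T\dd t,\qquad S:=\Pi(Db+Db^\T)Q .
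\end{equation}
The columns $G_j$ of the matrix $G:=\Pi+S\Sigma$ are tangent to the leaves. Write $\dv_\mu Y:=\rho^{-1}\dv_K(\rho Y)$ and $\Sigma:D^2f:=\sum\Sigma_{ij}\partial_i\partial_jf$, and set
\begin{equation}\label{form}
\beta_j:=\tfrac12\Sigma:D^2b_j-\dv_\mu G_j,\qquad
\E(u,w):=\int_K\big(\nabla_Kw\cdot G\,\tn u-w\,\beta\cdot\tn u\big)\dd\mu .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{inward} and Hypothesis {\rm\ref{H}}. Then for every $c\in C(\bar\Omega)$,
$$\lim_{A\to\infty}\lambda(A)=\min_{1\le i\le N}\Lambda(K_i),$$
where $\Lambda(K)$ is defined as follows.
\begin{itemize}
\item[(i)] If $K$ is a uniquely ergodic attractor, then $\Lambda(K)=\int c\dd\mu$.
\item[(ii)] If $K$ is a laminated attractor, then $\Lambda(K)$ is the unique number $\Lambda$ for which some $u\in\I$, $u\ge0$, $u\not\equiv0$, satisfies
\begin{equation}\label{limit}
\E(u,w)+\int_Kcuw\dd\mu=\Lambda\int_Kuw\dd\mu\qquad\text{for all }w\in\I .
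\end{equation}
\item[(iii)] If $K$ is unstable, then $\Lambda(K)=+\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{meaning}
If $u$ is the restriction of a smooth first integral $U$ defined near $K$, then $\E(u,w)=-\int_Kw\,\Delta U\dd\mu$; see the appendix. Thus \eqref{limit} is the compression of $-\Delta+c$ to the first integrals, and \eqref{form} gives this a meaning when they are not smooth. If $\I$ contains only constants, then $\Lambda(K)=\int c\dd\mu$. For hyperbolic attractors this is the SRB average, which can also be derived from \cite{Ki}. The new content of the theorem concerns attractors with neutral directions.
\end{remark}

The following consequences show how \eqref{BHN} and \eqref{CL} arise from \eqref{limit}.

\begin{corollary}\label{cor1}
{\rm(i)} Let $b=\nabla m$ satisfy \eqref{inward}, where $m$ is a Morse--Bott function. Then $\lambda(A)$ converges to the minimum, over the manifolds $K$ of local maxima of $m$, of
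$$\inf_{u\in H^1(K)}\frac{\int_K(|\nabla_Ku|^2+cu^2)\rho}{\int_Ku^2\rho},\qquad\rho=\det\big(-D^2m|_{F^\perp}\big)^{-1/2}.$$
For an isolated maximum point this number is the value of $c$ there.

{\rm(ii)} Let $K\subset\R^d$ be a closed connected $k$-manifold, and let $v,Y$ be smooth tangent fields with $\dv_Kv=0$. On a thin tube $\Omega=\{y+z:y\in K,\ z\perp F_y,\ |z|<r\}$ let
$$b(y+z)=v(y)-\mathcal W_zv(y)-\kappa z+\tfrac{\kappa}{d-k}|z|^2\,Y(y),$$
where $\mathcal W_z$ is the shape operator and $\kappa$ is large. Then $\lambda(A)\to\Lambda(K)$, with $\mu$ the normalized volume and
$$\E(u,w)=\int_K(\nabla_Ku\cdot\nabla_Kw-w\,Y\cdot\nabla_Ku)\dd\mu .$$
For $Y=0$ the limit is \eqref{BHN} for the field $v$ on $K$. For $v=0$ it is the principal eigenvalue of $-\Delta_K-Y\cdot\nabla_K+c$.
\end{corollary}

\begin{corollary}\label{cor2}
Under the assumptions of Theorem {\rm\ref{main}}, suppose that there is just one attractor $K$ and that it is laminated. Let $\varrho_A$ be the probability density solving $\dv(\nabla\varrho_A-Ab\varrho_A)=0$ with no flux through $\partial\Omega$. Then $\varrho_A\dd x$ converges weakly to $u^*\mu$, where $u^*\in\I$ is the unique function with $\int u^*\dd\mu=1$ and $\E(w,u^*)=0$ for all $w\in\I$.
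\end{corollary}

\section{\bf Case of uniquely ergodic attractors}\label{S3}

Until the proof of Theorem \ref{main} we take $c$ smooth. Write $\ep=A^{-1/2}$, $L_A=\Delta+Ab\cdot\nabla$ and $\lambda=\lambda(A)$, and let $\varphi>0$ be the eigenfunction. The letters $C,\gamma$ denote positive constants independent of $A$. We have $|\lambda|\le\|c\|_\infty$. The Harnack and gradient estimates on balls of radius $1/A$ give
\begin{equation}\label{grad}
|\nabla\log\varphi|\le CA\quad\text{on compact subsets of }\Omega .
\end{equation}

Let $\mathsf d$ be the distance to $\partial\Omega$. By \eqref{inward}, we can fix $\ell>0$ such that $\mathsf d$ is smooth and $b\cdot\nabla\mathsf d>0$ on $\{\mathsf d\le2\ell\}$. Put $\Omega'=\{\mathsf d\ge\ell\}$. Fix a large $T$, to be specified in Section \ref{S4}, and let $X_t$ solve
$$\mathrm dX_t=b(X_t)\dd t+\sqrt2\,\ep\dd W_t .$$
The maps $f_j:X_{(j-1)T}\mapsto X_{jT}$ are independent random diffeomorphisms of $\R^d$. We write $f^n=f_n\circ\dots\circ f_1$.

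Given a small $\delta>0$, let $\mathcal G_n$ be the event that $\ep|W_t-W_{(j-1)T}|\le\delta$ for all $t\in[(j-1)T,jT]$ and $j\le n$. Then $\mathbb P(\mathcal G_n^c)\le Cne^{-\gamma A}$, with $\gamma$ depending on $\delta$. On $\mathcal G_n$, each $f_j$ is $O(\delta)$-close to $\Phi^T$ in $C^2$, the path is $O(\delta)$-close to an orbit on each of the $n$ time intervals, and paths from $\Omega'$ stay in $\Omega$. Hence It\^o's formula gives, for $x\in\Omega'$, $n\le A+1$ and any stopping time $\sigma\le nT$,
\begin{equation}\label{FK}
0\le\varphi(x)-\mathbb E_x\Big[\varphi(X_\sigma)\,e^{\ep^2\int_0^\sigma(\lambda-c(X_t))\dd t};\ \mathcal G_n\Big]\le Ce^{-\gamma A}\sup_\Omega\varphi .
\end{equation}

We say that an attractor $K$ \emph{carries} $\varphi$ along a sequence $A\to\infty$ if there are points $x_A$ with
\begin{equation}\label{carry}
\operatorname{dist}(x_A,K)\to0,\qquad\sup_\Omega\varphi\le C\varphi(x_A).
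\end{equation}

\begin{proposition}\label{ue}
Let $K$ be an attractor, and let $c^-$, $c^+$ be the least and greatest averages of $c$ over invariant probability measures on $K$. Then $\limsup\lambda(A)\le c^+$. Along a sequence on which $K$ carries $\varphi$, also $\liminf\lambda(A)\ge c^-$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and a small trapping neighborhood $U$. As $\delta\to0$ and $n\to\infty$, the empirical measures of paths from $\bar U$ on $\mathcal G_n$ accumulate only at invariant measures on $K$. So for small $\delta$ and large $n$, such paths end in $U$, and the time average of $c$ along them lies in $[c^--\eta,c^++\eta]$. Take $n=\lceil A\rceil$ and $\sigma=nT$, so that $t_A:=\ep^2nT\to T$.

{\bf Upper bound estimate}: At a minimum point of $\varphi$ on $\bar U$, \eqref{FK} gives $1\ge(1-o(1))e^{t_A(\lambda-c^+-\eta)}$.

{\bf Lower bound estimate}: At a maximum point of $\varphi$ on $\bar U$, \eqref{FK} and \eqref{carry} give $1\le e^{t_A(\lambda-c^-+\eta)}+o(1)$.

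Since $\eta$ is arbitrary, both assertions follow.
\end{proof}

\section{\bf Case of laminated attractors}\label{S4}

In this section $K$ is a laminated attractor. We prove the following.

\begin{theorem}\label{local}
If $K$ carries $\varphi$ along a sequence on which $\lambda(A)\to\lambda_\infty$, then $\lambda_\infty=\Lambda(K)$.
\end{theorem}

\subsection{The linearized flow}
A dot denotes the derivative along the flow. Put $M:=\dot Q+Q\,Db$.

\begin{lemma}\label{geom}
The projection $P$ exists and is continuous. The matrix $\Sigma$ is positive definite on $F^\perp$, and $\Sigma$, $\nabla_K\Sigma$ are continuous. Moreover,
\begin{equation}\label{lyap}
\partial_tR_t=M(\Phi^ty)R_t,\qquad Db\,Q=M+S,\qquad\dot\Sigma=M\Sigma+\Sigma M^\T+2Q .
\end{equation}
For $u\in\I$ and every bounded invariant function $\theta$,
\begin{equation}\label{coercive}
\tn u(y)=D\Phi^t(y)^\T\,\tn u(\Phi^ty),\qquad
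\int\theta\,\nabla_Ku\cdot G\,\tn u\dd\mu=\int\theta\,|\tn u|^2\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
The invariance of $F$ means that $M\Pi=0$. This gives the first identity in \eqref{lyap}. It also gives $\dot QQ=\Pi\dot Q=(\dot Q\Pi)^\T=-\Pi Db^\T Q$, and the second identity follows. The third is obtained by differentiating
\begin{equation}\label{cocycle}
\Sigma(\Phi^ty)=R_t(y)\Sigma(y)R_t(y)^\T+2\int_0^tR_s(\Phi^{t-s}y)R_s(\Phi^{t-s}y)^\T\dd s .
\end{equation}
By \eqref{lyap} and \eqref{dom}, the limit
$$P:=\lim_{t\to\infty}(D\Phi^t|_F)^{-1}\Pi D\Phi^t=\Pi+\int_0^\infty(D\Phi^t|_F)^{-1}S(\Phi^ty)R_t\dd t$$
exists uniformly. It is a projection onto $F$ commuting with $D\Phi^t$. On $E:=\ker P$ we have $\|D\Phi^t|_E\|\le C\|R_t\|$.

Positivity of $\Sigma$ is clear from \eqref{Sigma}. For its regularity, write
$$\Sigma(y)=\sum_{n\ge0}(R_n\Sigma_1R_n^\T)(\Phi^{-n}y),\qquad R_n(\Phi^{-n}y)=R_1(\Phi^{-1}y)\cdots R_1(\Phi^{-n}y),$$
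where $\Sigma_1$ is the integral \eqref{Sigma} over $[0,1]$. Differentiating the $j$th factor along the leaf costs $C\|D\Phi^{-j}|_{F_y}\|$. By \eqref{dom}, this is absorbed by the product of the preceding factors. So the $n$th term has leafwise derivative $O((n+1)e^{-\kappa n})$, and the differentiated series converges uniformly.

The first formula in \eqref{coercive} holds because $u$ is invariant and $P$ commutes with $D\Phi^t$. With $p=\tn u$, it shows that
$$\int\theta\,p\cdot(D\Phi^t)^{-1}\Sigma(\Phi^ty)(D\Phi^t)^{-\T}p\dd\mu$$
does not depend on $t$. Differentiating at $t=0$ and using \eqref{lyap} gives $\int\theta\,p\cdot S\Sigma p\dd\mu=\int\theta|Qp|^2\dd\mu$. Since $\nabla_Ku\cdot Gp=|\Pi p|^2+p\cdot S\Sigma p$, the second formula follows.
\end{proof}

\subsection{Comparison of nearby plaques}
A bound in $H^1(K)$ gives no control across the leaves. That control comes from the contraction.

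We first fix $T$. For each component of type (ii) or (iii) and all large $T$, domination and continuity provide thin cone fields $\mathcal C_E,\mathcal C_F$ on a neighborhood of the component, and a $C^2$ neighborhood $\mathcal U$ of $\Phi^T$, with the following properties. For $f\in\mathcal U$, whenever $x$ and $f(x)$ lie in that neighborhood:
\begin{itemize}
\item $Df\,\mathcal C_F\subset\mathcal C_F$ and $Df^{-1}\mathcal C_E\subset\mathcal C_E$;
\item the map induced by $Df$ on the Grassmannian has derivative of norm at most $1/2$ at each plane of dimension $\dim F$ in $\mathcal C_F$;
\item in type (ii), $Df$ contracts $Df^{-1}\mathcal C_E$ by the factor $1/2$; in type (iii), it expands $\mathcal C_F$ by the factor $2$.
\end{itemize}
For our attractor we take the neighborhood to be trapping, and $\mathcal U$ so small that its members map this neighborhood into itself.

In each chart choose an orthonormal frame $O(s,\tau)$ of $F^\perp$, as regular as the chart, and put
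$$\iota_{\tau,z}(s):=y(s,\tau)+O(s,\tau)z,\qquad z\in\R^{d-k}.$$
A \emph{box} is a set $B\times\mathcal T$ in a chart, where $B$ is a ball whose double $2B$ lies in the chart and $\mathcal T$ is a Borel set.

\begin{lemma}\label{hol}
There is a constant $C$ with the following property. For each $r>0$ there is $\eta_r>0$ such that, if $B\times\mathcal T$ is a box with $B$ of radius $r$ and $\operatorname{diam}\mathcal T\le\eta_r$, if $\tau,\tau'\in\mathcal T$ and $|z|,|z'|\le\eta_r$, and if $f_1,\dots,f_n\in\mathcal U$ are smooth, then there is an embedding $h:B\to2B$ with
$$\det Dh\ge1/C,\qquad|f^n\iota_{\tau,z}(s)-f^n\iota_{\tau',z'}(h(s))|\le C2^{-n}.$$
\end{lemma}

\begin{proof}
Let $\iota^\theta=(1-\theta)\iota_{\tau,z}+\theta\iota_{\tau',z'}$ for $\theta\in[0,1]$. These discs are tangent to $\mathcal C_F$ and bounded in $C^2$, and $\partial_\theta\iota^\theta$ is small in $C^1$. Fix a smooth field $E_0$ of $(d-k)$-planes in $\mathcal C_E$, and let $E_n\subset\mathcal C_E$ be its pull-back by $f^n$.

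Define $h_\theta$ by $h_0=\mathrm{id}$ and by requiring that $x_0:=\iota^\theta(h_\theta(s))$ satisfy $x_0'\in E_n$, where a prime denotes $\partial_\theta$. Since the cones are uniformly transverse, this is an ordinary differential equation for $h_\theta(s)$ with speed at most $C|\partial_\theta\iota^\theta|$. For small $\eta_r$, each $h_\theta$ embeds $B$ in $2B$. The points $x_j=f^jx_0$ satisfy $|x_j'|\le C2^{-j}$, which gives the distance estimate for $h=h_1$.

Let $V_j$ be the tangent plane of the disc $f^j\iota^\theta$ at $x_j$. Then $|V_0'|\le C$ and $|V_{j+1}'|\le\frac12|V_j'|+C|x_j'|$, so $|V_j'|\le C(j+1)2^{-j}$. Summing over $j$, the Jacobian $J$ of $Df^n$ on $V_0$ satisfies $|(\log J)'|\le C$.

Let $J_n$ be the Jacobian of $s\mapsto x_n$. Then $(\log J_n)'$ is the tangential divergence of the field $Z=x_n'\in E_0$ along this disc. For a unit vector $e\in V_n$, the derivative $\partial_eZ$ lies within $C|Z|$ of $E_0$ and within $C|V_n'|$ of $V_n$. By transversality it is bounded, so $|(\log J_n)'|\le C$. Finally, $J_n$ is the product of $J$, the Jacobian of $\iota^\theta$, and $\det Dh_\theta$. Hence $|\log\det Dh_1|\le C$.
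\end{proof}

\subsection{The limit problem}

\begin{proposition}\label{KR}
The embedding $\I\subset L^2(\mu)$ is compact. There is exactly one number $\Lambda=\Lambda_c$ for which \eqref{limit} has a nonnegative nontrivial solution $u_c$. The transposed problem has a solution $u_c^*$ with the same $\Lambda$. Both solutions are positive a.e. and unique up to a factor, and
\begin{equation}\label{lip}
(\Lambda_c-\Lambda_{\tilde c})\int u_cu^*_{\tilde c}\dd\mu=\int(c-\tilde c)\,u_cu^*_{\tilde c}\dd\mu .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We prove a Poincar\'e inequality on a box as in Lemma \ref{hol}. Apply that lemma with $f_j=\Phi^T$ and $z=z'=0$. For continuous $g>0$ on $K$ and all large $n$, the function $v=g\circ\Phi^{nT}$ satisfies
\begin{equation}\label{hopf}
\int_Bv(s,\tau)\dd s\le C\int_{2B}v(s,\tau')\dd s,\qquad\tau,\tau'\in\mathcal T .
\end{equation}
An invariant function $v\ge0$ in $L^1(\mu)$ is an $L^1$ limit of such functions, because $\|v-g\circ\Phi^{nT}\|_1=\|v-g\|_1$. It therefore satisfies \eqref{hopf} for $\tau,\tau'$ outside a $\nu$-null set.

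For $u\in\I$, apply this to $v=|u-a|^2$, first for rational $a$ and then for all $a$ by continuity. Choose $\tau'$ such that the energy of $u$ on $2B\times\{\tau'\}$ is at most its average over $\mathcal T$, and let $a$ be the mean of $u$ on that disc. The Poincar\'e inequality in $2B$ yields
\begin{equation}\label{poinc}
\int_{B\times\mathcal T}|u-a|^2\dd\mu\le Cr^2\int_{2B\times\mathcal T}|\nabla_Ku|^2\dd\mu .
\end{equation}
Cover $K$ by finitely many such boxes whose doubles have bounded overlap. Then every $u\in\I$ lies within $Cr\|\nabla_Ku\|_2$ of a fixed finite-dimensional space, which proves compactness. Since $K$ is connected and is the support of $\mu$, \eqref{poinc} also shows that an element of $\I$ with zero gradient is constant.

{\bf Step 2.} The space $\I$ is a lattice, and by \eqref{coercive},
$$\E(u,u)\ge\tfrac12\|\tn u\|_2^2-C\|u\|_2^2,\qquad\E(u^+,u^-)=0,\qquad\E(1,\cdot)=0 .$$
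For large $a$, the resolvent $\mathcal R$ of the form $\E(u,w)+\int(c+a)uw\dd\mu$ on $\I$ is therefore a compact positive operator on $L^2(\mu)$. Its spectral radius is positive because $\mathcal R(c+a)=1$. The Krein--Rutman theorem gives nonnegative eigenfunctions $u_c,u_c^*\in\I$ of $\mathcal R$ and $\mathcal R^*$ for this spectral radius.

Let $u\ge0$ be a nontrivial eigenfunction of either problem, and test its equation with $(u+\eta)^{-1}$. By \eqref{coercive} with $\theta=(u+\eta)^{-2}$, we get $\|\nabla_K\log(u+\eta)\|_2\le C$ uniformly in $\eta>0$. As $\eta\to0$, the functions $\log(1+u/\eta)/\log(1/\eta)$ converge in $L^2$ to the indicator of $\{u>0\}$, and their gradients tend to zero. By Step 1, $u>0$ a.e.

Pairing with $u_c^*$ now proves that $\Lambda$ is unique, and pairing with $u^*_{\tilde c}$ gives \eqref{lip}. If $u$ is any real solution of \eqref{limit}, then $\mathcal R|u|\ge|\mathcal Ru|$, and pairing with $u_c^*$ forces equality. So $u^+$ and $u^-$ are solutions, and one of them vanishes. Thus the eigenspace is one-dimensional. The transposed problem is treated in the same way.
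\end{proof}

\subsection{An approximately invariant measure}
Let $\mathcal N=\{(y,z):y\in K,\ z\in F_y^\perp\}$. Over each plaque, $(y,z)\mapsto y+z$ is a local diffeomorphism for $|z|<r_1$, with $r_1$ fixed. We use it to define $\nabla$ and $L_A$ on this tube, leaf by leaf. Functions on $K$ are extended to be independent of $z$.

Let $\gamma_y$ be the centered Gaussian measure on $F_y^\perp$ with covariance $\Sigma(y)$, and let $m=\mu(\mathrm dy)\gamma_y(\mathrm d\zeta)$. Let $\pi_A$ be the image of $m$ under $z=\ep\zeta$. A bar denotes the average over a fiber.

\begin{lemma}\label{identity}
There are vector fields $\beta_A$ on the tube such that
\begin{equation}\label{key}
\int w\,L_Af\dd\pi_A=\int\big(w\,\beta_A\cdot\nabla f-\nabla w\cdot G\nabla f\big)\dd\pi_A
\end{equation}
for all $w\in\I$ and all $f$ with compact support in the tube and continuous leafwise derivatives of every order. They satisfy $|\beta_A|\le C(1+|\zeta|^2)$. In the variables $(y,\zeta)$ they converge pointwise to a field $\beta_\infty$ with $\overline{\beta_\infty}=\beta$.
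\end{lemma}

\begin{proof}
By \eqref{cocycle}, the Gaussian in the fiber over $\Phi^ty$ is the law of $R_tz$ plus an independent centered Gaussian of covariance $\ep^2(2tQ+O(t^2))$. Hence $b\cdot\nabla_K\bar f$ is the fiber average of $(b(y)+Mz)\cdot\nabla f+\ep^2Q:D^2f$. Since $w\mu$ is invariant,
$$\int w\big[A(b(y)+Mz)\cdot\nabla f+Q:D^2f\big]\dd\pi_A=0 .$$
Subtract this from the left side of \eqref{key} and use \eqref{lyap}. What remains is
$$\int w\big[\Pi:D^2f+A\,Sz\cdot\nabla f+r_A\cdot\nabla f\big]\dd\pi_A,\qquad r_A:=A\big(b(y+z)-b(y)-Db(y)z\big).$$
Gaussian integration by parts in the fiber replaces $A\,Sz\cdot\nabla f$ by $S\Sigma:D^2f$. The second order terms then add up to $\sum_jG_j\cdot\nabla\partial_jf$. Integrating by parts along the leaves of the tube gives \eqref{key}, with
$$(\beta_A)_j=(r_A)_j-\dv_{\pi_A}G_j,$$
where $\dv_{\pi_A}$ is the divergence with respect to the leafwise density of $\pi_A$.

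Clearly $|r_A|\le C|\zeta|^2$ and $r_A\to\frac12D^2b(y)[\zeta,\zeta]$, whose fiber average is $\frac12\Sigma:D^2b$. For the other term, use the coordinates $x=y(s,\tau)+\ep O(s,\tau)\zeta$. In them $\pi_A$ becomes $m$, whose density has logarithmic derivatives $O(1+|\zeta|^2)$ in $s$ and $O(|\zeta|)$ in $\zeta$.

Because $G_j(y)$ is tangent to the leaf, its components in these coordinates are
$$\big(a(s,\ep\zeta),\ -O^\T(\partial_aO)\zeta\big),$$
where $a$ is $C^1$, $a(s,0)$ represents $G_j$, and $\partial_a=a\cdot\nabla_s$. In particular no factor $\ep^{-1}$ appears. So $|\dv_{\pi_A}G_j|\le C(1+|\zeta|^2)$, and $\dv_{\pi_A}G_j$ converges to the $m$-divergence of the same field with $\ep=0$. The fiber average of that divergence is $\dv_\mu G_j$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Fix a finite cover of $K$ by boxes as in Lemma \ref{hol}, with $\nu(\mathcal T)>0$ for each box. Let $r_0<\min\{r_1,\eta_r\}$ be small. Choose a smooth cutoff $\chi$ equal to $1$ on $[0,r_0/2]$ and to $0$ near $[r_0,\infty)$. Put
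$$\psi(y,z):=\chi(|z|)\varphi(y+z),$$
and normalize $\varphi$ by $\|\psi\|=1$. In this proof $\|\cdot\|$ is the norm of $L^2(\pi_A)$.

\smallskip
{\bf Step 1.} We prove that $\|\nabla\psi\|\le C$. For each small $\eta>0$, \eqref{grad} gives $\varphi\ge e^{-CA\eta}\varphi(x_A)$ on $B_\eta(x_A)$. Since $\mu$ has full support, the $\pi_A$-measure of the points of the tube over this ball is bounded below. With \eqref{carry}, it follows that
\begin{equation}\label{subexp}
\sup_\Omega\varphi\le e^{o(A)} .
\end{equation}
As $\pi_A\{|z|\ge r_0/2\}\le Ce^{-\gamma A}$, we obtain
\begin{equation}\label{eqpsi}
\|L_A\psi-(c-\lambda)\psi\|\to0 .
\end{equation}
Take $w=1$ and $f=\psi^2$ in \eqref{key}. This gives
$$\|\nabla\psi\|^2\le C+C\|(1+|\zeta|^2)\psi\|\,\|\nabla\psi\| .$$
For the standard Gaussian measure on $\R^{d-k}$, integration by parts and Young's inequality show that
$$\int|\xi|^4g^2=(d-k+2)\int|\xi|^2g^2+2\int|\xi|^2g\,\xi\cdot\nabla g\le\frac12\int|\xi|^4g^2+C\int\big(g^2+|\xi|^2|\nabla g|^2\big).$$
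We apply this in each fiber, with $z=\ep\Sigma^{1/2}\xi$. Since $|\xi||\nabla_\xi\psi|\le C|z||\nabla\psi|$, we get
$$\|(1+|\zeta|^2)\psi\|\le C+Cr_0\|\nabla\psi\|,$$
with $C$ independent of $r_0$. For small $r_0$ the bound on $\|\nabla\psi\|$ follows.

Pass to a subsequence along which, as functions of $(y,\zeta)$,
$$\psi\rightharpoonup u,\qquad\nabla\psi\rightharpoonup p\qquad\text{weakly in }L^2(m).$$
In the coordinates $(s,\zeta)$ we have $\nabla_\zeta\psi=O(\ep)|\nabla\psi|$ and $\partial_s\psi=(\partial_sy+O(\ep|\zeta|))\cdot\nabla\psi$. Therefore $u=u(y)\ge0$ belongs to $H^1(K)$, and $\Pi p=\nabla_Ku$.

\smallskip
{\bf Step 2.} We prove that $u\not\equiv0$. Let $n=\lceil\log_2A\rceil$, and take $\delta$ so small that $f_1,\dots,f_n\in\mathcal U$ on $\mathcal G_n$. By Lemma \ref{hol} and \eqref{grad}, on this event
$$\int_B\varphi(f^n\iota_{\tau,z}(s))\dd s\le C\int_{2B}\varphi(f^n\iota_{\tau',z'}(s))\dd s$$
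for $\tau,\tau'\in\mathcal T$ and $|z|,|z'|\le r_0$. Take expectations and use \eqref{FK} with $\sigma=nT$. The exponential weight there tends to $1$ uniformly, and the error is $o(1)$ by \eqref{subexp}. Thus
$$\int_B\varphi\circ\iota_{\tau,z}\dd s\le C\int_{2B}\varphi\circ\iota_{\tau',z'}\dd s+o(1).$$
The densities of the measures $\gamma_y$ lie between two fixed multiples of Gaussians. Averaging over $z$, over $|z'|\le\ep$ and over $\tau'$, we find
\begin{equation}\label{harnack}
\sup_{\tau\in\mathcal T}\int_B\bar\psi(s,\tau)\dd s\le C\int\psi\dd\pi_A+o(1).
\end{equation}

The Gaussian Poincar\'e inequality gives $\|\psi-\bar\psi\|\le C\ep$. Differentiating under the fiber integral in the variable $\xi$, and using that $\Sigma$ is $C^1$ along the leaves, gives $\|\nabla_K\bar\psi\|\le C\|\nabla\psi\|\le C$. On each disc $B\times\{\tau\}$ we use the interpolation inequality
$$\int g^2\le\eta\int|\nabla g|^2+C_\eta\Big(\int|g|\Big)^2 .$$
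Integrating in $\tau$, summing over the boxes and inserting \eqref{harnack}, we get in the limit $1\le C\eta+C_\eta(\int u\dd\mu)^2$. For small $\eta$ this shows that $\int u\dd\mu>0$.

\smallskip
{\bf Step 3.} We prove that $u\in\I$ and $p=\tn u$. The function $\varphi$ and its gradient $q$ satisfy
$$\ep^2\Delta\varphi+b\cdot\nabla\varphi=\ep^2(c-\lambda)\varphi,\qquad
\ep^2\Delta q+b\cdot\nabla q+Db^\T q=\ep^2\nabla\big((c-\lambda)\varphi\big).$$
In the coordinates $(s,\zeta)$, the coefficients of $\ep^2\Delta+b\cdot\nabla$ converge in $C^\infty_{\rm loc}$, uniformly in $\tau$, to those of $\Delta_\zeta+\mathcal X$. Here
$$\mathcal X=b\cdot\nabla_K+\widetilde M\zeta\cdot\nabla_\zeta$$
generates the flow $(y,\zeta)\mapsto(\Phi^ty,R_t\zeta)$, and $\widetilde M$ is the matrix of its linear part in the frame $O$. Passing to weak limits, over almost every plaque we have, in the sense of distributions,
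$$b\cdot\nabla_Ku=0,\qquad\Delta_\zeta p+\mathcal Xp+Db^\T p=0 .$$
In particular $u\in\I$.

To remove $\Delta_\zeta$, let $g(y,\cdot)$ be the density of $\gamma_y$ and put
$$\Psi(y,a):=\int p(y,\zeta)\,g(y,\zeta-a)\dd\zeta .$$
This is continuous in $a$, and $|\Psi(y,a)|\le e^{C|a|^2}\|p(y,\cdot)\|_{L^2(\gamma_y)}$. By \eqref{lyap}, the kernel $\tilde g=g(y,\zeta-a)$ satisfies
$$(b\cdot\nabla_K+\widetilde Ma\cdot\nabla_a)\tilde g=\Delta_\zeta\tilde g-\dv_\zeta(\tilde g\,\widetilde M\zeta).$$
Its Gaussian decay allows us to test the equation for $p$ with it. We obtain $\mathcal X\Psi+Db^\T\Psi=0$, with $\mathcal X$ acting in $(y,a)$. Hence for each $t$ and almost every $y$,
$$\Psi(y,a)=D\Phi^t(y)^\T\,\Psi(\Phi^ty,R_ta)\qquad\text{for all }a .$$

By \eqref{coercive}, the difference $\Xi:=\Psi-\tn u$ satisfies the same relation. It is normal to the leaves, because $\Pi p=\nabla_Ku$. So the relation becomes $\Xi(y,a)=R_t(y)^\T\Xi(\Phi^ty,R_ta)$. Choose $t$ with $\|R_t\|\le1/2$, and for $\ell_0>0$ let $\omega(y)=\sup_{|a|\le\ell_0}|\Xi(y,a)|$. Then $\omega\in L^2(\mu)$ and $\omega\le\frac12\omega\circ\Phi^t$, so $\omega=0$ by the invariance of $\mu$. Since convolution with a Gaussian is injective, $p=\tn u$.

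\smallskip
{\bf Step 4.} Take $f=\psi$ and any $w\in\I$ in \eqref{key}. On the tube, $\nabla w=(\mathrm{Id}+O(|z|))\nabla_Kw$. By dominated convergence, $w\beta_A-G^\T\nabla w$, extended by zero outside the tube, converges strongly in $L^2(m)$ to $w\beta_\infty-G^\T\nabla_Kw$. By \eqref{eqpsi} and Step 3,
$$\int(c-\lambda_\infty)uw\dd\mu=\int\big(w\,\beta\cdot\tn u-\nabla_Kw\cdot G\,\tn u\big)\dd\mu=-\E(u,w).$$
Thus $u$ is a nonnegative nontrivial solution of \eqref{limit} with $\Lambda=\lambda_\infty$. Proposition \ref{KR} completes the proof. \qed

\section{\bf Case of unstable components}\label{S5}

We show that the diffusion leaves an unstable component in a time that is negligible on the scale $A$.

\begin{lemma}\label{escape}
Let $K$ be a component of type {\rm(iii)} and $U$ a sufficiently small compact neighborhood of $K$. Uniformly in $X_0\in U$, the probability that $X_{jT}\in U$ for all $j\le(\log A)^2$ tends to zero.
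\end{lemma}

\begin{proof}
There are finitely many components, so for small $U$ every complete orbit of $\Phi^T$ in $U$ lies in $K$. Fix $r>0$ such that the cone fields of Section \ref{S4} are defined within distance $3r$ of $U$. All discs below have dimension $\dim F$ and are tangent to $\mathcal C_F$.

We use the standard bounded distortion property (cf. \cite[Section 2]{ABV}). Let $D$ be a flat disc of radius $\ep$, let $f_j\in\mathcal U$, and suppose that $2^n\ep\ge4r$. If $x\in\frac12D$ and $f^jx\in U$ for $0\le j\le n$, then $f^n$ maps a neighborhood of $x$ in $D$ onto a disc of intrinsic radius $2r$. The curvature of that disc and the distortion of the Jacobian are bounded independently of $n$ and $\ep$. Indeed, curvature bounds obey $\varkappa_{j+1}\le\frac12\varkappa_j+C$, and distances along the discs contract by $1/2$ at each backward step.

{\bf Step 1.} After shrinking $\mathcal U$, there are $n_0$ and $a_0>0$ with the following property. In every disc of radius $r$ with this curvature bound and with center in $U$, a set of volume at least $a_0$ leaves $U$ within $n_0$ steps, for any $f_j\in\mathcal U$.

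These discs form a relatively compact family in $C^1$. So it suffices to exclude a limit disc all of whose images under $\Phi^{jT}$, $j\ge0$, lie in $U$. The omega-limit set of such a disc would be an invariant subset of $U$, and hence of $K$. But the images contain discs of radii tending to infinity, and by the graph transform \cite{HPS} these accumulate on an entire strong unstable leaf. This contradicts Hypothesis \ref{H}(iii).

{\bf Step 2.} Let $D$ be a flat disc of radius $\ep$, and take $n=O(\log A)$ with $2^n\ep\ge4r$. Let $D_n$ be the set of points of $\frac12D$ that stay in $U$ up to step $n$. For the metric pulled back by $f^n$, choose a maximal family of disjoint $r$-balls centered in $D_n$. The doubled balls cover $D_n$.

By Step 1 and bounded distortion, a subset of $D$ of volume at least $\operatorname{vol}(D_n)/C$ leaves $U$ by step $n+n_0$. The points of $\frac12D\setminus D_n$ have left already. So a fixed proportion of $D$ leaves $U$ by step $n+n_0$.

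{\bf Step 3.} The process $(X_t-\Phi^tX_0)/\ep$ has a fixed nondegenerate diffusion and a drift of at most linear growth, uniformly in $A$. By Girsanov's theorem, $X_T$ therefore has density at least $\ep^{-d}/C$ on the ball of radius $2\ep$ about $\Phi^TX_0$.

If this ball meets $U$, slice a cylinder in it into parallel flat discs of radius $\ep$ and apply Step 2. The later maps $f_j$ are independent of $X_T$, and they belong to $\mathcal U$ with probability tending to one. In either case the chain leaves $U$ within $C\log A$ steps with probability at least $1/C$. The Markov property finishes the proof.
\end{proof}

\begin{proposition}\label{loc}
Every sequence $A\to\infty$ has a subsequence along which some attractor carries $\varphi$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Consider $\log\varphi+\mathsf d$ on $\{\mathsf d\le\ell\}$. It has no maximum on $\partial\Omega$, where its inner normal derivative is $1$. At an interior maximum, the equation would give $c-\lambda\le-\Delta\mathsf d+1-Ab\cdot\nabla\mathsf d$, which is false for large $A$. Hence
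\begin{equation}\label{collar}
\sup_\Omega\varphi\le e^\ell\sup_{\Omega'}\varphi .
\end{equation}

{\bf Step 2.} Let $\mathcal O$ be a neighborhood of the union of the attractors. Choose small disjoint compact neighborhoods $U_i$ of the components, contained in $\mathcal O$ for the attractors and as in Lemma \ref{escape} for the others. We claim that there are neighborhoods $U_i'\subset U_i$ and numbers $n_1,\delta$ such that, on $\mathcal G_n$, the chain $X_{jT}$ started in $\Omega'$ has two properties:
\begin{itemize}
\item[(a)] it meets $\bigcup U_i'$ in any $n_1$ consecutive steps;
\item[(b)] once it has visited $U_i'$ and then left $U_i$, it does not return to $U_i'$.
\end{itemize}

By Conley's theorem \cite{Co}, there is a continuous function $V$ that decreases strictly along orbits outside the components and is a constant $v_i$ on each $K_i$. The first point of the chain outside $U_i$ lies in a compact set that meets no component. On that set, $V\circ\Phi^T\le V-3a$ for some $a>0$. Choose $a$ so that $v_i\pm a$ differ from all $v_j$, and take $U_i'\subset\{|V-v_i|<a\}$. For small $\delta$ the chain cannot leave either of the sets $\{V\le v_i\pm a\}$, and (b) follows. Property (a) holds because $V$ drops by a fixed amount at each step outside $\bigcup U_i'$.

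{\bf Step 3.} By (a), (b), Lemma \ref{escape} and the strong Markov property, the chain reaches $\mathcal O$ within $n=\lceil(\log A)^3\rceil$ steps with probability tending to one, uniformly on $\Omega'$. Use \eqref{FK} with this hitting time, truncated at $nT$. It gives
$$\sup_{\Omega'}\varphi\le2\sup_{\mathcal O}\varphi+o(1)\sup_\Omega\varphi .$$
With \eqref{collar}, we get $\sup_\Omega\varphi\le4e^\ell\sup_{\mathcal O}\varphi$ for large $A$. The constant does not depend on $\mathcal O$, so a diagonal argument yields \eqref{carry}.
\end{proof}

\begin{proof}[\bf Proof of Theorem {\rm\ref{main}}]
The number $\lambda(A)$ is nondecreasing in $c$ and $1$-Lipschitz for the uniform norm. By \eqref{lip}, the same holds for $\Lambda(K_i)$ when $K_i$ is an attractor. So we may assume that $c$ is smooth.

{\bf Lower bound estimate}: By Proposition \ref{loc}, Proposition \ref{ue} and Theorem \ref{local}, every limit point of $\lambda(A)$ equals $\Lambda(K_i)$ for some attractor $K_i$. Hence $\liminf\lambda(A)\ge\min_i\Lambda(K_i)$.

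{\bf Upper bound estimate}: Fix an attractor $K_i$ and a constant $c_*>\max c$. Choose a smooth $\tilde c\ge c$ that equals $c$ on $K_i$ and $c_*$ on the other attractors. Let $\tilde\lambda(A)\ge\lambda(A)$ be the corresponding eigenvalue. As above, each limit point of $\tilde\lambda(A)$ is $\Lambda(K_i)$ or $c_*$. Proposition \ref{ue} applied to $K_i$ excludes $c_*$. Hence $\limsup\lambda(A)\le\lim\tilde\lambda(A)=\Lambda(K_i)$, and the theorem follows.
\end{proof}

The last step also shows that $\Lambda(K_i)$ does not depend on the choice of $\mu$ in Definition \ref{deflam}.

\section{\bf Discussions}\label{S6}

Theorem \ref{main} does not cover all drifts, and by \cite{BXZZ} no convergence theorem can. It also does not contain all the planar cases of \cite{LLZ}. Semi-stable cycles, degenerate repelling cycles and non-attracting homoclinic loops lie outside Hypothesis \ref{H}. So do families of closed orbits with a boundary, such as the one in Proposition \ref{example}.

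Three questions remain open here. The first is to remove \eqref{inward}. The second is to treat attractors with singular points, such as critical energy surfaces in higher dimensions. The third is whether the domination in \eqref{dom} can be dropped for an exponentially attracting manifold. For a manifold, its main use is to make $\Sigma$ differentiable.

\appendix
\section{Proofs of Proposition \ref{example} and Remark \ref{meaning}}

\begin{proof}[Proof of Proposition {\rm\ref{example}}]
Let $g=-\chi(|x|)x_2$, so that $c=b\cdot\nabla g$. The function $\phi=e^{g/A}$ satisfies the Neumann condition and $-L_A\phi+c\phi=O(1/A)\phi$. By comparison, $\lambda(A)=O(1/A)$. On the other hand, constants are admissible in \eqref{BHN}, and $\int_{|x|<1}c=-\int\chi x_1^2<0$.
\end{proof}

\begin{proof}[Proof of the identity in Remark {\rm\ref{meaning}}]
On $K$, the gradient $\nabla U$ is invariant as in \eqref{coercive}. It therefore annihilates $E$, and so it equals $\tn u$. Put $H=D^2U$. Differentiating $b\cdot\nabla U=0$ twice and using \eqref{lyap}, we find that the derivative of $\Sigma:H$ along the flow is
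$$2Q:H-2S\Sigma:H-(\Sigma:D^2b)\cdot\nabla U .$$
Its integral against $w\mu$ vanishes. Hence
$$\int w\,\Delta U\dd\mu=\int w\big(G:H+\tfrac12(\Sigma:D^2b)\cdot\nabla U\big)\dd\mu,$$
and integration by parts along the leaves turns the right side into $-\E(u,w)$.
\end{proof}

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary {\rm\ref{cor1}}]
On a manifold with $\mu=\rho\,\mathrm{vol}$, the tangential part of $\sum_j\dv_\mu(\Pi e_j)\,e_j$ is $\nabla_K\log\rho$.

(i) The components are the critical manifolds. Those that are not local maxima are of type (iii), and isolated maxima are of type (i). On any other manifold of maxima, $\I=H^1(K)$, $S=0$, $P=\Pi$, and $\Sigma=(-D^2m)^{-1}$ on $F^\perp$. For tangent $e$, Jacobi's formula gives $\frac12\Sigma:D^2\partial_em=\partial_e\log\rho$. So $\Pi\beta=0$ when $\mu$ is proportional to $\rho\,\mathrm{vol}$. Then $\E(u,w)=\int\nabla_Ku\cdot\nabla_Kw\dd\mu$, which is symmetric, and $\Lambda(K)$ is the stated infimum.

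(ii) We have $z\cdot b=-\kappa|z|^2$, so \eqref{inward} holds and $K$ is the only component. The map $R_t$ is $e^{-\kappa t}$ times an isometry of the normal spaces. Thus \eqref{dom} holds for large $\kappa$, and $\Sigma=Q/\kappa$. For tangent $e$ and normal $z$,
$$e\cdot Db\,z=-e\cdot\mathcal W_zv=-z\cdot Db\,e,$$
so $S=0$ and $P=\Pi$. Finally $\frac12\Sigma:D^2b=Y$, whence $\Pi\beta=Y$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor2}}]
For the zero potential, $\Lambda_0=0$ and $u_0=1$, and Proposition \ref{KR} gives $u^*=u_0^*$. Let $c$ be smooth and $t\in\R$, and consider \eqref{P} with the potential $tc$. Divide the equation by $\varphi$ and integrate against $\varrho_A$. This gives
$$\lambda(A)=\int\big(tc-|\nabla\log\varphi|^2\big)\varrho_A\le t\int c\,\varrho_A .$$
By Theorem \ref{main} and \eqref{lip}, the left side converges to
$$\Lambda_{tc}=t\,\frac{\int c\,u_{tc}u^*\dd\mu}{\int u_{tc}u^*\dd\mu}.$$
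Normalize $u_{tc}$ in $L^2(\mu)$. These functions are bounded in $\I$, so by Proposition \ref{KR} they converge to $1$ in $L^2(\mu)$ as $t\to0$. Dividing by $t$ and letting $t\to0$ from both sides, we conclude that $\int c\,\varrho_A\to\int c\,u^*\dd\mu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, SIAM J. Math. Anal. 23 (1992), 1482--1518.
\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly expanding, Invent. Math. 140 (2000), 351--398.
\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang, M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv:2311.06475.
\bibitem{BR} F. Barret, O. Raimond, An averaging principle for stochastic flows and convergence of non-symmetric Dirichlet forms, arXiv:2003.07587.
\bibitem{BvR} F. Barret, M.-K. von Renesse, Averaging principle for diffusion processes via Dirichlet forms, arXiv:1307.4248.
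\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, Comm. Math. Phys. 253 (2005), 451--480.
\bibitem{BoR} R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, Invent. Math. 29 (1975), 181--202.
\bibitem{BP} M. Brin, Ya. Pesin, Partially hyperbolic dynamical systems, Math. USSR-Izv. 8 (1974), 177--218.
\bibitem{CL} X. Chen, Y. Lou, Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model, Indiana Univ. Math. J. 57 (2008), 627--658.
\bibitem{Co} C. Conley, Isolated Invariant Sets and the Morse Index, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{FS} B. Franke, S.-J. Sheu, A generic approach to homogenization of a diffusion driven by growing incompressible drift, arXiv:2405.08369.
\bibitem{FW} M. Freidlin, A. Wentzell, Random Perturbations of Dynamical Systems, 3rd ed., Springer, 2012.
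\bibitem{FN} T. Funaki, H. Nagai, Degenerative convergence of diffusion process toward a submanifold by strong drift, Stochastics Stochastics Rep. 44 (1993), 1--25.
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{Ka} G. S. Katzenberger, Solutions of a stochastic differential equation forced onto a manifold by a large drift, Ann. Probab. 19 (1991), 1587--1628.
\bibitem{Ki} Y. Kifer, Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states, Israel J. Math. 70 (1990), 1--47.
\bibitem{LLZ} S. Liu, Y. Lou, M. Zhou, Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions, arXiv:2405.09031.
\bibitem{LMM} R. de la Llave, J. M. Marco, R. Moriy\'on, Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation, Ann. of Math. 123 (1986), 537--611.
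\bibitem{PZ} R. Peng, M. Zhou, Effects of large degenerate advection and boundary conditions on the principal eigenvalue and its eigenfunction of a linear second order elliptic operator, arXiv:1611.08748.
\bibitem{XZ} X. Xu, K. Zhang, Asymptotics of the principal eigenvalue of an elliptic operator on closed and orientable Riemannian manifolds, arXiv:2603.19861.
\end{thebibliography}

\end{document}
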